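# The range of the edge invariant of spherical polyhedron surfaces

Claude

*Autonomous unpublished manuscript*

*Abstract*

Luo proved that a spherical polyhedron metric is determined by its edge invariant $D$, and that for $D<\pi$ the metric exists whenever a spherical angle structure does. He asked whether the set of all edge invariants is a convex polyhedron. We show that it is one for triangulations with two triangles, and that otherwise it is not even a finite union of convex sets. We extend the existence theorem to the whole range $0<D<2\pi$ by allowing flat triangles, and we determine the orthants of $D-\pi$ in which flat triangles never occur. We also find the largest interval centered at $\pi$ in which $D$ can always be prescribed freely.

## §1. Introduction

**1.1.** The edge invariant of a surface glued from spherical triangles assigns to each edge the sum of the two angles opposite to it. Luo [Lu1] showed that it determines the metric. For invariants with values in $(0,\pi)$ he reduced the existence of the metric to a linear problem, which Guo [Gu] solved. The values of an edge invariant can lie anywhere in $(0,2\pi)$, and Luo asked whether the set of all edge invariants is an open convex polyhedron. In this paper we treat the whole range and answer this question for every triangulation.

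**1.2.** Let $T$ be a triangulation of a closed connected surface $S$, obtained by gluing the sides of finitely many triangles in pairs. Write $E$ and $F$ for its edges and triangles, and $\Gamma$ for its dual graph. The graph $\Gamma$ may have loops and multiple edges. A *corner* is a triangle together with one of its three sides.

A *spherical angle structure* gives each corner a number in $(0,\pi)$, regarded as the angle facing that side, so that each triangle receives the angles of a spherical triangle. A *spherical polyhedron metric* is a map $l:E\to(0,\pi)$ giving each triangle the side lengths of a spherical triangle. In either case the *edge invariant* $D(e)$ is the sum of the two angles facing $e$. Let $P$ be the set of edge invariants of spherical angle structures, and let $\Omega\subset P$ be the set of edge invariants of metrics.

We call an arbitrary map $l:E\to(0,\pi)$ a *generalized metric*. A triangle violating the spherical triangle inequalities is called *flat*. Its angles are $\pi,0,0$ if $l_1\ge l_2+l_3$, and $\pi,\pi,\pi$ if $l_1+l_2+l_3\ge2\pi$. Thus a generalized metric also has an edge invariant.

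A set $C\subset F$ is an *odd polygon* of a function $D$ if

- the subgraph of $\Gamma$ induced on $C$ is a tree, and $D=\pi$ on the edges of this tree;
- $D\ne\pi$ on the $|C|+2$ edges leaving $C$, and $D>\pi$ on an odd number of them.

**Theorem 1.1.** *For $D:E\to(0,2\pi)$ the following are equivalent.*

*(a) $D\in P$.*

*(b) For all disjoint $A,B\subset E$, not both empty,*
$$\pi\, n(A,B)<\sum_{e\in A}D(e)+\sum_{e\in B}(2\pi-D(e)),$$
*where $n(A,B)$ counts the triangles with all three sides in $A\cup B$ and an even number of sides in $B$.*

*(c) $D$ is the edge invariant of a generalized metric.*

*In that case all generalized metrics with edge invariant $D$ have the same angles, and their flat triangles form a disjoint union of odd polygons of $D$. In particular, if $D\in P$ has no odd polygon, then $D\in\Omega$.*

A function $D\le\pi$ has no odd polygon. So Theorem 1.1 contains Theorem 1.2 of [Lu1], and it removes the hypothesis on $\{0,0,\pi\}$-cycles from Theorem 2.1 there. Guo's inequalities are the case $B=\emptyset$ of (b).

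For $B\subset E$, let $Q_B$ be the orthant of functions with $\pi\le D<2\pi$ on $B$ and $0<D\le\pi$ off $B$. A triangle is *$B$-odd* if it has three distinct edges and an odd number of them lie in $B$.

**Theorem 1.2.** *If $|F|=2$, then $\Omega=P$. If $|F|>2$, the following are equivalent for every $B\subset E$.*

*(a) $\Omega\cap Q_B=P\cap Q_B$.*

*(b) $\Omega\cap Q_B$ is a finite union of convex sets.*

*(c) No triangle is $B$-odd.*

*Consequently $\Omega$ is a convex polyhedron if $|F|=2$, and is not a finite union of convex sets if $|F|>2$.*

Here is an example on the boundary of a tetrahedron. Record an edge invariant by its value on the three edges of one face and its value on the other three edges. Then $(5\pi/3,5\pi/3)$ comes from an equilateral metric. Replacing the last three lengths by their supplements gives $(5\pi/3,\pi/3)$. The midpoint $(5\pi/3,\pi)$ comes from the generalized metric with lengths $(2\pi/3,\pi/2)$, which has a flat face. By Theorem 1.1 the midpoint is not in $\Omega$.

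Similarly, give one face the lengths $2\eta,\eta,\eta$ and the other edges the length $\pi/2$. This yields a point of $P-\Omega$ with $D\le\pi+2\eta$. So the interval $(0,\pi)$ in Luo's theorem cannot be enlarged beyond $\pi$. If $D$ is also bounded below, however, one can go well past $\pi$ with arbitrary signs of $D-\pi$.

**Theorem 1.3.** *There is a constant $\varepsilon_*$, defined by the recursion (4.2) and satisfying $1.01\le\varepsilon_*\le1.02$, with the following properties.*

*(a) On every triangulated closed surface, every $D:E\to[\pi-\varepsilon_*,\pi+\varepsilon_*]$ is the edge invariant of a spherical polyhedron metric.*

*(b) For every $\varepsilon>\varepsilon_*$, every closed surface has a triangulation and a function $D\in P-\Omega$ with $|D-\pi|\le\varepsilon$.*

For angle structures the corresponding threshold is $\pi/3=1.047\ldots$.

To prove Theorem 1.1 we minimize the Legendre transform of Luo's capacity and examine how flat triangles can fit together. For Theorem 1.2 we show that the boundary of $\Omega$ bends the wrong way where an odd triangle becomes flat. For Theorem 1.3 we follow a path in $\Gamma$ starting at a flat triangle, and compare the triangles on it with a sequence of isosceles triangles.

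When $D$ has odd polygons and Theorem 1.3 does not apply, our test for $D\in\Omega$ is not in closed form. One minimizes a convex function and checks whether the minimizer has a flat triangle. By Theorem 1.2, no finite system of linear inequalities can replace this test.

**1.3.** The variational approach to edge invariants comes from Rivin [Ri] and Leibon [Le], who treated Euclidean and hyperbolic Delaunay triangulations. In [Lu2] and [Lu3], Luo extended the rigidity theorem of [Lu1] to the curvatures $\phi_h$. These replace each angle $x$ in the edge invariant by $\int_{\pi/2}^x\sin^h t\,dt$. The images of $\phi_h$ for $h\le-1$ are studied in [Lu2]; the edge invariant is the case $h=0$. The recent spherical existence theorems [IPW] and [LX] prescribe curvature at vertices, which is a different problem. As far as we know, the best earlier existence results for the edge invariant are those of [Lu1] and [Gu].

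Extending angles by constants to flat triangles, and thereby extending the energy to a convex function, is an idea of Bobenko, Pinkall and Springborn [BPS] and of Luo [Lu3]. Lemma 2.1 below is essentially contained in [Lu3]. The use of convex duality follows Luo and Yang [LY].

It is also asked in [Lu1] whether the edge invariant determines a hyperbolic polyhedron metric, and [Lu3] asks the same for all $\phi_h$. The answer is negative.

**Theorem 1.4.** *For every real $h$, the boundary of the icosahedron carries two different hyperbolic polyhedron metrics $l:E\to\mathbf R_{>0}$ with the same $\phi_h$. In particular, the edge invariant does not determine a hyperbolic metric.*

**1.4.** In section 2 we prove Theorem 1.1, and deduce Theorems 1.2 and 1.3 from two propositions. Section 3 proves the first, on the shape of the boundary of $\Omega$. Section 4 proves the second, on the constant $\varepsilon_*$. Theorem 1.4 is proved in section 5.

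## §2. Generalized Triangles and Proofs of Theorems 1.1, 1.2 and 1.3

**2.1.** For a triangle with sides $l_i\in(0,\pi)$ and opposite angles $x_i$, put
$$\lambda_i=l_i-\pi/2,\qquad w_i=x_i-\pi/2,\qquad u_i=\ln\tan(l_i/2).$$
Let $\Sigma=\{s\in\{\pm1\}^3: s_1s_2s_3=1\}$. The spherical triangle inequalities say that $s\cdot\lambda<\pi/2$ for all $s\in\Sigma$. Since $|\lambda_i|<\pi/2$, at most one of them can fail. If $s\cdot\lambda\ge\pi/2$, we say that the triangle is flat of *type* $s$. Then $w=\frac\pi2s$, and
$$s_i\lambda_i+s_j\lambda_j>0\qquad(i\ne j).\tag{2.1}$$

The vectors $w$ of non-flat triangles fill the open tetrahedron
$$M=\{w: s\cdot w>-\pi/2\text{ for all }s\in\Sigma\},$$
whose vertices are the points $\frac\pi2s$. For these triangles the cosine law reads
$$\sin w_i=\frac{\sin\lambda_i+\sin\lambda_j\sin\lambda_k}{\cos\lambda_j\cos\lambda_k},\qquad\{i,j,k\}=\{1,2,3\}.\tag{2.2}$$

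The right side equals $s_i$ when $s\cdot\lambda=\pi/2$. So $w$ is a continuous function of $\lambda\in(-\pi/2,\pi/2)^3$. Changing the signs of two entries of $\lambda$ changes the signs of the same two entries of $w$. We call this operation a *flip*. It replaces two sides and their opposite angles by their supplements. Note also that $w=\lambda$ if $\lambda$ has at most one nonzero entry.

The support function of $\bar M$ is
$$p(c)=\max_{w\in\bar M}c\cdot w=\begin{cases}\frac\pi2\sum|c_i|&\text{if }c_1c_2c_3\ge0,\\[2pt] \frac\pi2\sum|c_i|-\pi\min|c_i|&\text{if }c_1c_2c_3<0.\end{cases}\tag{2.3}$$

We use the following result ([Lu1], Corollary 2.2 and Proposition 3.1). There is a continuous convex function $\theta$ on $\bar M$, the *capacity*, which is smooth on $M$, has positive definite Hessian there, and satisfies $\partial\theta/\partial w_i=u_i$.

**Lemma 2.1.** *The function $\theta^*(u)=\max_{w\in\bar M}(u\cdot w-\theta(w))$ is convex and $C^1$ on $\mathbf R^3$, with gradient $w(u)$. The difference $\theta^*-p$ is bounded. At non-flat triangles $\theta^*$ is smooth with positive definite Hessian.*

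**Proof.** We claim that the maximum is attained at $w(u)$. For a non-flat triangle this holds because $\nabla\theta=u$. By continuity it holds when $s\cdot\lambda=\pi/2$.

Any $u$ that is flat of type $s$ can be written $u'+ts$, where $t\ge0$ and $u'$ satisfies $s\cdot\lambda=\pi/2$. The vertex $\frac\pi2s$ maximizes both $u'\cdot w-\theta(w)$ and $s\cdot w$. This proves the claim.

Thus $w(u)$ is a subgradient of $\theta^*$ depending continuously on $u$, and so it is the gradient. The remaining assertions hold because $\theta$ is bounded and because $\nabla\theta^*$ inverts $\nabla\theta$ on non-flat triangles. QED

**2.2.** We next locate the flat triangles.

**Lemma 2.2.** *Suppose a generalized metric has edge invariant $D:E\to(0,2\pi)$. Then every component of the subgraph of $\Gamma$ induced on the flat triangles is an odd polygon of $D$. The two corners facing an edge of this subgraph have $w=\pi/2$ and $w=-\pi/2$.*

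**Proof.** Each corner of a flat triangle has a sign $s_i$, with $w_i=\frac\pi2s_i$. If both corners facing $e$ lie in flat triangles, then $0<D(e)<2\pi$ forces their signs to be opposite, so $D(e)=\pi$. If only one does, the other corner has $|w|<\pi/2$. Then $D(e)-\pi$ is nonzero and has the sign of the flat corner.

Suppose the subgraph contains a cycle, possibly a loop. Add the inequalities (2.1) for the two sides that the cycle crosses in each of its triangles. Each edge occurs twice with opposite signs, so we get $0>0$. Hence every component $C$ is a tree.

The product of the signs of all corners in $C$ is $1$, and each of the $|C|-1$ inner edges contributes $-1$. So among the $|C|+2$ edges leaving $C$, the number with $D<\pi$ is congruent to $|C|-1$ modulo 2. The number with $D>\pi$ is therefore odd. QED

**2.3.** We prove Theorem 1.1. Put $z=D-\pi$. For $c\in\mathbf R^E$, let $c_f\in\mathbf R^3$ be its values on the three sides of $f$, and set $H(c)=\sum_fp(c_f)$. We show that each of (a), (b), (c) is equivalent to
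$$z\cdot c<H(c)\quad\text{for all }c\ne0.\tag{2.4}$$

*Condition (a).* The set $P-\pi$ is the image of $M^F$ under the surjective linear map that adds the two entries facing each edge. So it is the interior of the image of $\bar M^F$. The latter is a polytope with support function $H$, and its interior is described by (2.4).

*Condition (b).* For $t>0$, let $c^t(e)$ be the sign of $c(e)$ if $|c(e)|>t$, and $0$ otherwise. Then $c=\int_0^\infty c^t\,dt$, and (2.3) gives $H(c)=\int_0^\infty H(c^t)\,dt$. So it suffices to test (2.4) on vectors equal to $-1$ on a set $A$, to $1$ on a set $B$, and to $0$ elsewhere. For such a vector,
$$H(c)-z\cdot c=\sum_AD+\sum_B(2\pi-D)-\pi\,n(A,B).$$

*Condition (c).* In the coordinates $u\in\mathbf R^E$, define
$$\Phi(u)=\sum_f\theta^*(u_f)-z\cdot u.$$
By Lemma 2.1, $\Phi$ is convex and $C^1$. Its critical points are exactly the generalized metrics with edge invariant $D$. It differs from $H(u)-z\cdot u$ by a bounded function. So (2.4) implies that $\Phi\to+\infty$ at infinity, and $\Phi$ has a minimum.

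Conversely, let a generalized metric with angle vectors $w_f$ have edge invariant $D$. Suppose that $z\cdot c\ge H(c)$ for some $c\neq0$. We have $z\cdot c=\sum_f w_f\cdot c_f$ and $w_f\cdot c_f\le p(c_f)$, so equality holds for every $f$. If $f$ is not flat, then $w_f$ is interior to $\bar M$, and hence $c_f=0$. If $f$ is flat of type $s$, comparison with the other three vertices gives $s_ic_i+s_jc_j\ge0$ for $i\neq j$.

An edge with $c\ne0$ therefore lies between flat triangles. By Lemma 2.2, one of the two corners facing it has $s_ic_i<0$. Another side of that triangle then has $s_jc_j>0$, and the corner across that side has a negative product again. Continuing, we obtain an infinite non-backtracking path through flat triangles. This is impossible in a finite forest, so (2.4) holds.

Finally, two generalized metrics with edge invariant $D$ both minimize $\Phi$. So each convex summand $\theta^*(u_f)$ is affine on the segment joining them. A differentiable convex function that is affine on a segment has the same gradient at both ends. Thus the two generalized metrics have the same angles, and in particular the same flat triangles. Lemma 2.2 gives the rest. QED

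**2.4.** The next two statements are proved in sections 3 and 4.

**Proposition 3.1.** *If $|F|>2$ and some triangle is $B$-odd, then $\Omega\cap Q_B$ is not a finite union of convex sets.*

**Proposition 4.1.** *There is $\varepsilon_*\in[1.01,1.02]$ such that a generalized metric with $|D-\pi|\le\varepsilon_*$ has no flat triangle. For each $\varepsilon\in(\varepsilon_*,\pi/2)$, every closed surface has a triangulation and a generalized metric with a flat triangle and $|D-\pi|\le\varepsilon$.*

**2.5.** We prove Theorem 1.2. Suppose $|F|=2$. Either both vertices of $\Gamma$ carry loops, or the two triangles share all three edges. In the second case they are flat simultaneously. In both cases Lemma 2.2 excludes flat triangles when $0<D<2\pi$. So $\Omega=P$ by Theorem 1.1.

Suppose $|F|>2$. Then (a) implies (b) because $P$ is convex, and (b) implies (c) by Proposition 3.1.

Assume (c), and suppose $D\in Q_B$ has an odd polygon $C$. Each triangle of $C$ has three distinct edges, hence an even number in $B$. Summing over $C$ shows that an even number of the edges leaving $C$ lie in $B$. But these are exactly the edges leaving $C$ with $D>\pi$, a contradiction. So (a) follows from Theorem 1.1.

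A connected cubic graph with more than two vertices has a vertex without a loop. Let $B$ consist of one edge of the corresponding triangle. Then $\Omega\cap Q_B$ is not a finite union of convex sets. Since $Q_B$ is convex, neither is $\Omega$. QED

**2.6.** We prove Theorem 1.3. Suppose $|D-\pi|\le\varepsilon_*$, and give both corners facing $e$ the angle $D(e)/2$. Since $\varepsilon_*<\pi/3$, every corner has $|w|<\pi/6$. So this is a spherical angle structure. Theorem 1.1 gives a generalized metric with edge invariant $D$, and it has no flat triangle by Proposition 4.1. This is (a).

By Theorem 1.1, the edge invariants of the examples in Proposition 4.1 lie in $P-\Omega$. This is (b). QED

## §3. The Boundary at an Odd Triangle

In this section we prove Proposition 3.1. We use the coordinates $\lambda=l-\pi/2$ and $z=D-\pi$, and regard $\Omega$ and $Q_B$ as sets of vectors $z$. Write $\delta_e$ for the basis vector of an edge $e$.

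**3.1.** Let $f$ be a $B$-odd triangle with edges $e_1,e_2,e_3$. Put $s_i=1$ if $e_i\in B$ and $s_i=-1$ otherwise. Then $s\in\Sigma$, and we may assume $s_1=1$.

Let $f_i$ be the other triangle at $e_i$. Since $\Gamma$ is connected and $|F|>2$, the $f_i$ are not all equal. So we may assume $f_2\ne f_1$. Then $f_1$ has an edge $a$ that is not an edge of $f$.

Set $L(\lambda)=\sum s_i\lambda(e_i)$. Let $G(\lambda)$ be the vector $z$ computed with the angles of $f$ frozen at $w_f=\frac\pi2s$, and with the true angles in all other triangles. If $L(\lambda)\ge\pi/2$, then $G(\lambda)$ is the true edge invariant. Put
$$\lambda^0=\tfrac\pi4(\delta_{e_1}+s_2\delta_{e_2}),\qquad z^0=G(\lambda^0),$$
so that $L(\lambda^0)=\pi/2$.

At $\lambda^0$, every triangle other than $f$ has at most one nonzero entry. So it is non-flat and has $w=\lambda$. The same holds when we vary the entries at $e_1$ and $e_2$. Hence, for small $\alpha_1,\alpha_2$,
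$$z^0=\tfrac{3\pi}4(\delta_{e_1}+s_2\delta_{e_2})+\tfrac\pi2s_3\delta_{e_3},\qquad G(\lambda^0+\alpha_1\delta_{e_1}+\alpha_2\delta_{e_2})=z^0+\alpha_1\delta_{e_1}+\alpha_2\delta_{e_2}.\tag{3.1}$$

In the coordinates $u$, the Jacobian of $G$ is the Hessian of $\sum_{g\ne f}\theta^*(u_g)$. Every edge lies in a triangle other than $f$, so this Hessian is positive definite at $\lambda^0$. Thus $G$ has a smooth local inverse, and $\varphi=L\circ G^{-1}$ is defined on a small ball $U$ about $z^0$. By (3.1),
$$d\varphi_{z^0}(\delta_{e_1})=1,\qquad d\varphi_{z^0}(\delta_{e_2})=s_2.\tag{3.2}$$

Let $Z=\{z\in U:\varphi(z)=\pi/2\}$. We have two facts.

(i) The open set $\{\varphi>\pi/2\}$ misses $\Omega$. Indeed, its points are edge invariants of generalized metrics in which $f$ is flat, so Theorem 1.1 applies.

(ii) $Z\subset\bar\Omega$. Indeed, if $z=G(\lambda)\in Z$, then $t\lambda$ is a metric for $t<1$ near $1$, and its edge invariant tends to $z$ as $t\to1$.

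**3.2.** The curve $z(t)=G(\lambda^0+t\delta_a)$ lies in $Z$. We compute $z''(0)$.

The edge $a$ lies in $f_1$ and in at most one other triangle. In each of these, the vector $\lambda$ is $(r,t,0)$ or $(r,t,t)$ up to order. Here $r=\pi/4$ for $f_1$, $r=s_2\pi/4$ for $f_2$, and $r=0$ otherwise. The form $(r,t,t)$ can occur only in $f_1$.

A flip shows that $w_2$ and $w_3$ are odd in $t$. By (2.2), in the two cases respectively,
$$\sin w_1=\frac{\sin r}{\cos t}\qquad\text{or}\qquad\sin w_1=\frac{\sin r+\sin^2t}{\cos^2t}.$$
So $w_1''(0)$ equals $\tan r$ or $2(1+\sin r)/\cos r$. It follows that
$$z''(0)=c_1\delta_{e_1}+c_2s_2\delta_{e_2},\qquad c_1>0,\quad c_2\ge0.$$
Differentiating $\varphi(z(t))=\pi/2$ twice and using (3.2), we obtain
$$\operatorname{Hess}\varphi_{z^0}(z'(0),z'(0))=-(c_1+c_2)<0.\tag{3.3}$$

**3.3.** By (3.2), near $z^0$ the hypersurface $Z$ is a graph over the coordinates other than $e_1$. By (3.1), the coordinates of $z^0$ at $e_1,e_2,e_3$ have the strict signs required by $Q_B$, and the others vanish. So $Z$ contains points $q$ in the interior of $Q_B$ arbitrarily close to $z^0$.

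By (3.3) and continuity, we can choose such a $q$ and a unit vector $\xi$ tangent to $Z$ at $q$ with $\operatorname{Hess}\varphi_q(\xi,\xi)<0$. Take points $q_n\in Z-\{q\}$ converging to $q$ from the direction $\xi$.

Suppose $\Omega\cap Q_B$ is a finite union of convex sets. By (ii), the closure $K$ of one of them contains infinitely many $q_n$. Hence $K$ contains $q$ and the corresponding segments $[q,q_n]$. For large $n$, the function $\varphi$ is strictly concave on this segment and equals $\pi/2$ at both ends. So $\varphi>\pi/2$ at the midpoint. The midpoint lies in $K\subset\bar\Omega$, which contradicts (i). QED

## §4. Degeneration of Metrics with Edge Invariant Near $\pi$

In this section we prove Proposition 4.1.

**4.1.** For $0<y<x<\pi$ there is an isosceles spherical triangle with base $y$ and apex angle $x$ whose legs $m$ and base angles $\beta$ are less than $\pi/2$. Cutting it into two right triangles gives
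$$\sin m=\frac{\sin(y/2)}{\sin(x/2)},\qquad\sin\beta=\frac{\cos(x/2)}{\cos(y/2)}.\tag{4.1}$$
Both $m$ and $\beta$ increase with $y$ and decrease with $x$. The pair $(m,\beta)$ determines $(x,y)$, since $\tan(y/2)=\tan m\cos\beta$.

For $0<\varepsilon<\pi/2$, define
$$(x_0,y_0)=(\pi-\varepsilon,\ \pi/3),\qquad(x_{n+1},y_{n+1})=\big(\pi-\varepsilon-\beta(x_n,y_n),\ m(x_n,y_n)\big)\tag{4.2}$$
as long as $y_n<x_n$. If $y_N\ge x_N$, the sequence *stops* at $N$. All $x_n$ are positive and all $y_n$ are less than $\pi/2$. We write $\beta_n=\beta(x_n,y_n)$.

Call $\varepsilon$ *admissible* if the sequence never stops. Define $\varepsilon_*$ to be the supremum of the admissible numbers.

**4.2.** If a corner has angle $x$ and faces an edge of length $l$, we call $(x,l)$ and $(\pi-x,\pi-l)$ its two *readings*. Flips preserve the set of readings of each corner. The next lemma says that isosceles triangles are extremal.

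**Lemma 4.2.** *Suppose a corner of a triangle, flat or not, has a reading $(X,Y)$ with $X>0$. Then another corner of this triangle has a reading $(X',Y')$ with $X',Y'\le\pi/2$ and*
$$\sin Y'\le\frac{\sin(Y/2)}{\sin(X/2)},\qquad\sin X'\le\frac{\cos(X/2)}{\cos(Y/2)}.$$

**Proof.** In this proof $x_1,x_2,x_3$ denote the angles of the given triangle. After a flip we may assume $(X,Y)=(x_1,l_1)$. After exchanging or flipping sides 2 and 3, we may also assume $l_2\le l_3\le\pi-l_2$. Take $(X',Y')=(x_2,l_2)$. Then $l_2\le\pi/2$.

If the triangle is flat, then $x_1=\pi$. Its perimeter is less than $2\pi$, so $x_2=0$ and $2l_2\le l_2+l_3\le l_1$. Both inequalities follow.

If it is not flat, the cosine law and $\sin l_3\ge\sin l_2$ give
$$\sin^2\frac{l_1}2=\sin^2\frac{l_2-l_3}2+\sin l_2\sin l_3\sin^2\frac{x_1}2\ \ge\ \sin^2l_2\,\sin^2\frac{x_1}2 .$$
This is the first inequality. The second follows from it and the sine law $\sin x_2=\sin l_2\sin x_1/\sin l_1$. Finally, $\cos l_2\ge|\cos l_3|\ge\cos l_1\cos l_3$, so $\cos x_2\ge0$ by the cosine law. QED

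**Lemma 4.3.** *If $\varepsilon$ is admissible, a generalized metric with $|D-\pi|\le\varepsilon$ has no flat triangle.*

**Proof.** The hypothesis on $D$ has the following consequence. If a corner has a reading $(X,Y)$, then the other corner facing the same edge has a reading $(\tilde X,Y)$ with $\tilde X\ge\pi-\varepsilon-X$.

Suppose there is a flat triangle of type $s$. Its corners have the readings $(0,\pi/2-s_i\lambda_i)$, whose second entries add up to at most $\pi$. One of these entries is at most $\pi/3$. Crossing that edge gives a reading $(X_0,Y_0)$ with $X_0\ge x_0$ and $Y_0\le y_0$.

Suppose we have a reading $(X_n,Y_n)$ with $X_n\ge x_n$ and $Y_n\le y_n$. Lemma 4.2 and (4.1) give a reading $(X',Y_{n+1})$ of another corner with $X'\le\beta_n$ and $Y_{n+1}\le y_{n+1}$. Crossing its edge gives a reading $(X_{n+1},Y_{n+1})$ with $X_{n+1}\ge x_{n+1}$. So the construction continues for all $n$.

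Put $r_n=\sin Y_n/\sin y_n\le1$. Lemma 4.2 also gives
$$r_{n+1}\le\frac{\sin(Y_n/2)}{\sin(y_n/2)}=r_n\,\frac{\cos(y_n/2)}{\cos(Y_n/2)}\le r_n.$$
The $Y_n$ lie in a finite subset of $(0,\pi/2)$, so $r_n$ decreases to a positive limit. Hence $\cos(y_n/2)/\cos(Y_n/2)\to1$. It follows that $y_n-Y_n\to0$ and $r_n\to1$. Since $r_n$ is non-increasing and at most $1$, we get $r_n=1$ for all $n$. That is, $y_n=Y_n$.

Thus $y_n$ takes finitely many values. So does $x_n$, because $\sin(x_n/2)=\sin(y_n/2)/\sin y_{n+1}$. The step in (4.2) is injective, so the sequence must return to $(x_0,y_0)$. But $x_n<x_0$ for all $n\ge1$, a contradiction. QED

**4.3.** We now show that the comparison is sharp.

**Lemma 4.4.** *If $\varepsilon\in(0,\pi/2)$ is not admissible, every closed surface has a triangulation and a generalized metric with a flat triangle and $|D-\pi|\le\varepsilon$.*

**Proof.** Suppose (4.2) stops at $N$; necessarily $N\ge1$. For $n<N$, let $\Delta_n$ be the isosceles triangle with base $y_n$, apex angle $x_n$, legs $y_{n+1}$ and base angles $\beta_n$. Let $\Delta_N$ have base $y_N$ and legs $\pi/2$. Its apex angle is $y_N$ and its base angles are $\pi/2$.

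Start with $\Delta_0$, and successively glue a copy of $\Delta_{n+1}$ by its base to each leg of each copy of $\Delta_n$. This gives a disc $R$. On each inner edge of $R$, the edge invariant is either $\beta_n+x_{n+1}=\pi-\varepsilon$ or $\beta_{N-1}+y_N\in[\pi-\varepsilon,\pi)$. The base of $\Delta_0$ has length $\pi/3$ and faces the angle $\pi-\varepsilon$. All other boundary edges have length $\pi/2$ and face right angles.

Choose in $R$ a chain $\Delta_0,\dots,\Delta_N$ of successively glued triangles. In each of them, flip the base and the leg leading to the next triangle; in $\Delta_N$ use either leg. This replaces $D$ by $2\pi-D$ on the edges between consecutive triangles of the chain. We obtain a disc $R'$ whose base has length $2\pi/3$ and faces the angle $\varepsilon$. Its other boundary edges still have length $\pi/2$ and face right angles.

Glue $R',R,R$ by their bases to a flat triangle with sides $2\pi/3,\pi/3,\pi/3$. The edge invariants at these three edges are $\pi+\varepsilon,\pi-\varepsilon,\pi-\varepsilon$. Embed the resulting disc in the given surface, extend the triangulation, and give all new edges the length $\pi/2$. The new triangles have only right angles, so $D=\pi$ on all remaining edges. QED

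**4.4.** By Lemmas 4.3 and 4.4, any positive number smaller than an admissible number is admissible.

The non-admissible numbers form an open set. To see this, suppose the sequence for $\varepsilon$ stops at $N$. If $y_N>x_N$, the sequence also stops at $N$ for nearby parameters. If $y_N=x_N$, then for a nearby parameter it either stops at $N$, or has $\beta_N$ and $y_{N+1}$ close to $\pi/2$. In the latter case $x_{N+1}$ is close to $\pi/2-\varepsilon$, and the sequence stops at $N+1$.

It remains to show that $1.01$ is admissible and $1.02$ is not. The admissible set is then $(0,\varepsilon_*]$ with $1.01\le\varepsilon_*\le 1.02$, and Proposition 4.1 follows from Lemmas 4.3 and 4.4.

For these two parameters, the recursion has a fixed point $(\bar x,\bar y)$ given by an equilateral triangle:
$$\bar x=(\pi-\varepsilon)/2,\qquad 2\cos(\bar y/2)\sin(\bar x/2)=1.$$
Evaluating (4.1) and (4.2) gives the following values, rounded to three decimals.

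| $n$ | $(x_n,y_n)$ for $\varepsilon=1.01$ | $(x_n,y_n)$ for $\varepsilon=1.02$ |
|---|---|---|
| 0 | (2.132, 1.047) | (2.122, 1.047) |
| 1 | (1.539, 0.608) | (1.523, 0.610) |
| 2 | (1.279, 0.445) | (1.260, 0.450) |
| 3 | (1.166, 0.379) | (1.144, 0.389) |
| 4 | (1.115, 0.349) | (1.092, 0.365) |
| 5 | | (1.069, 0.357) |
| 6 | | (1.057, 0.356) |
| $(\bar x,\bar y)$ | (1.066, 0.356) | (1.061, 0.305) |

For $\varepsilon=1.01$ we have $x_4>\bar x$ and $y_4<\bar y$. By the monotonicity of $m$ and $\beta$, the inequalities $x_n\ge\bar x>\bar y\ge y_n$ then hold for all $n\ge4$. So the sequence never stops.

For $\varepsilon=1.02$ we have $x_6<\bar x$ and $y_6>\bar y$. Suppose $x_n\le\bar x$, $y_n\ge y_6$, and the sequence does not stop at $n$. Then $x_{n+1}\le\bar x$ by monotonicity, and
$$\frac{\sin y_{n+1}}{\sin y_n}=\frac1{2\cos(y_n/2)\sin(x_n/2)}\ge\frac{\cos(\bar y/2)}{\cos(y_6/2)}>1.$$
So $\sin y_n$ grows geometrically as long as the sequence continues, and the sequence must stop. This proves Proposition 4.1. QED

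## §5. Hyperbolic Metrics with the Same Edge Invariant

We prove Theorem 1.4. The hyperbolic polyhedron metrics on the boundary of the icosahedron form a convex open subset of $\mathbf R^{30}$. An injective continuous map from a connected open subset of $\mathbf R^n$ to $\mathbf R^n$ has the same local degree at every point. So it suffices to show that the Jacobian determinant of $l\mapsto\phi_h$ takes both signs.

Consider the equilateral metric with angles $x\in(0,\pi/3)$. Differentiating the hyperbolic cosine law gives $\partial x_i/\partial l_i=c>0$ and $\partial x_i/\partial l_j=-c\cos x$ for $i\ne j$. Let $J$ be the $20\times30$ incidence matrix of triangles and edges. The Jacobian of $\phi_h$ is then
$$c\,\sin^hx\,\big(2(1+\cos x)I-\cos x\;J^TJ\big).$$

The matrix $JJ^T-3I$ is the adjacency matrix of the dodecahedral graph. Its eigenvalues $\mu$ are $3,\sqrt5,1,0,-2,-\sqrt5$, with multiplicities $1,3,5,4,4,3$ (see [BCN]). Up to a positive factor, the eigenvalues of the Jacobian are therefore the twenty numbers $2-(1+\mu)\cos x$, together with $2(1+\cos x)$ repeated ten times.

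As $\cos x$ runs through $(1/2,1)$, only the eigenvalue with $\mu=\sqrt5$ vanishes. It changes sign at $\cos x=2/(1+\sqrt5)$ and has multiplicity three. Hence the determinant changes sign. QED
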